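\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\DeclareMathOperator{\Max}{\mathsf{Max}}

\title{On the fixed-parameter tractability of arc-disjoint paths and immersions in digraphs of bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study routing problems in digraphs without large independent sets. We show that there is a computable function $f$ such that, in a digraph $D$ of independence number $\alpha$:
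\begin{itemize}
\item one can decide in time $f(k,\alpha)\cdot\|D\|^{\Oh(1)}$ whether $k$ given pairs of vertices can be joined by arc-disjoint paths;
\item one can decide in time $f(\|H\|,\alpha)\cdot\|D\|^{\Oh(1)}$ whether a given digraph $H$, some of whose vertices have prescribed images, can be immersed.
\end{itemize}
The exponents are absolute constants. Fradkin and Seymour [JCTB '15] solved the first problem in polynomial time for fixed $k$ and $\alpha$, and fixed-parameter algorithms were known for $\alpha=1$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Arc-Disjoint Paths} consists of a digraph $D$ and pairs of vertices $(s_1,t_1),\ldots,(s_k,t_k)$. The question is whether there are pairwise arc-disjoint directed paths leading from $s_i$ to $t_i$, one for each $i$. By the work of Robertson and Seymour~\cite{RS}, the undirected version is \emph{fixed-parameter tractable}: it can be solved in time $f(k)\cdot n^{\Oh(1)}$ on $n$-vertex graphs. The directed version is NP-complete already for $k=2$~\cite{FHW}. On acyclic digraphs it is polynomial for every fixed $k$~\cite{FHW}, but Slivkins~\cite{Sli} showed that it is W[1]-hard there, so the exponent is expected to depend on $k$.

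Much more is known for dense digraphs. A digraph is \emph{semi-complete} if every two of its vertices are joined by an arc. Chudnovsky, Fradkin and Seymour~\cite{CFS} proved that semi-complete digraphs excluding a fixed immersion have bounded cutwidth, and the algorithmic side of this theory was developed in~\cite{FS,FP}. A natural way to go further is to bound the \emph{independence number} $\alpha(D)$, the largest size of a set of pairwise non-adjacent vertices. Semi-complete digraphs are those with $\alpha(D)=1$. The step to $\alpha(D)=2$ already creates a difficulty. In a tournament, the few arcs that go against an ordering of small cutwidth determine all the others. In a union of two tournaments, the arcs from one to the other may form an arbitrary bipartite graph even when the cutwidth is zero.

\paragraph*{Our contribution.}
We determine the parameterized complexity of \textsc{Arc-Disjoint Paths} when the parameter is $k+\alpha(D)$. We do the same for the following more general problem. We write $\|D\|$ for the total number of vertices and arcs of $D$.

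\begin{definition}
An \emph{immersion} of a digraph $H$ in a digraph $D$ consists of an injection $\phi\colon V(H)\to V(D)$ and pairwise arc-disjoint directed paths in $D$, one from $\phi(x)$ to $\phi(y)$ for each arc $(x,y)$ of $H$. In \textsc{Rooted Immersion} we are given $H$, $D$, and the values of $\phi$ on some subset of $V(H)$, and we ask whether these values extend to an immersion.
\end{definition}

The closest earlier results are the following two.

\begin{theorem}[Fradkin and Seymour~\cite{FS}]\label{thm:FS}
For all fixed $k$ and $\alpha$, \textsc{Arc-Disjoint Paths} with $k$ pairs can be solved in polynomial time on digraphs of independence number at most $\alpha$.
\end{theorem}

\begin{theorem}[Fomin and Pilipczuk~\cite{FP}]\label{thm:FP}
On semi-complete digraphs, \textsc{Rooted Immersion} can be solved in time $f(\|H\|)\cdot\|D\|^{\Oh(1)}$ for a computable function $f$.
\end{theorem}

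Theorem~\ref{thm:FS} does not bound the degree of the polynomial independently of $k$. For $\alpha=1$ such a bound is known~\cite{FS,FP}. As far as we know, its existence has been open for every fixed $\alpha\geq 2$. We show that the degree can be made independent of both $k$ and $\alpha$.

\begin{theorem}\label{thm:paths}
\textsc{Arc-Disjoint Paths} can be solved in time $f(k,\alpha(D))\cdot\|D\|^{\Oh(1)}$ for a computable function $f$.
\end{theorem}

\begin{theorem}\label{thm:imm}
\textsc{Rooted Immersion} can be solved in time $f(\|H\|,\alpha(D))\cdot\|D\|^{\Oh(1)}$ for a computable function $f$.
\end{theorem}

The vertex-disjoint analogue of Theorem~\ref{thm:paths} is unlikely to hold. Gomes, Lopes and Sau~\cite{GLS} proved that the vertex-disjoint problem is W[1]-hard with parameter $k+h$ on digraphs that can be partitioned into $h$ semi-complete digraphs, and such digraphs have independence number at most $h$.

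Our starting point is an idea that Bo\.zyk and Pilipczuk~\cite{BP} used to prove the Erd\H{o}s--P\'osa property for immersions in tournaments. They take an ordering of small cutwidth and greedily cut off shortest intervals that contain enough copies of a prescribed piece of the pattern. If the procedure runs long enough, then pieces from successive intervals can be joined. If it stops early, then the tournament consists of a few intervals with thin cuts between them, and each interval is poor in some piece.

We apply this dichotomy with a different kind of piece. We first cover the vertices by a bounded number of \emph{chains}, along which paths may move down at no cost. We then find an ordering of small cutwidth and split the relevant arcs into a bounded number of \emph{queues}. Each greedy interval contains an arc from every queue. If there are few intervals, we use induction on the number of queues. If there are many, their arcs can be joined so as to reroute any solution through a fixed small set of arcs. The rerouting may permute the paths, but it can be done in so many places that some of the permutations cancel. It follows that a partial solution has only boundedly many best ways of placing its loose ends on the chains. A dynamic program that stores only these best placements then solves the problem.

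The function $f$ that we obtain is very large, and we have not tried to optimize it. It would be interesting to know whether a single-exponential dependence on $k$ is possible for fixed $\alpha$.

\section{Preliminaries}\label{sec:prelims}

Digraphs are finite and have no loops, but may have parallel arcs. All walks and paths are directed, and they may have length zero. We write $[n]=\{1,\ldots,n\}$.

\paragraph*{Networks.}
A \emph{network} $N$ is a digraph whose vertex set is partitioned into non-empty linearly ordered sets, called \emph{chains}, and whose arcs are of two sorts. For every two consecutive vertices $u>v$ of a chain there is one \emph{chain arc} $(u,v)$. All other arcs are \emph{unit arcs}. To \emph{slide} from $u$ to a vertex $v\leq u$ of the same chain is to follow chain arcs from $u$ to $v$. We regard a digraph as a network in which every chain has one vertex.

A \emph{linkage} is a sequence of walks that together traverse each unit arc at most once. Chain arcs may be traversed any number of times. A \emph{$k$-linkage} has at most $k$ walks. Two linkages have \emph{the same ends} if their $i$th walks have the same first vertex and the same last vertex, for every $i$. In Section~\ref{sec:layout} we temporarily add further \emph{unlimited} arcs, which may also be traversed any number of times.

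We use the max-flow min-cut theorem in the following form.

\begin{theorem}[see~\cite{FF}]\label{thm:flow}
Let $a_1,\ldots,a_r,b_1,\ldots,b_r$ be vertices of a network. Suppose that every vertex set $Y$ that no chain arc leaves is left by at least $|\{i\colon a_i\in Y\}|-|\{i\colon b_i\in Y\}|$ unit arcs. Then for some permutation $\rho$ of $[r]$ there is a linkage whose $i$th walk leads from $a_i$ to $b_{\rho(i)}$.
\end{theorem}

\paragraph*{Patterns.}
A \emph{pattern} in $N$ is a digraph $H$ together with a \emph{list} $\Lambda(x)\subseteq V(N)$ for every $x\in V(H)$. Its \emph{size} is $\|H\|$. A \emph{realization} consists of vertices $\phi(x)\in\Lambda(x)$ for $x\in V(H)$, and a linkage with one walk from $\phi(x)$ to $\phi(y)$ for each arc $(x,y)$ of $H$. We do not require $\phi$ to be injective. This is a list version of the \emph{infusions} of~\cite{FS}. Two patterns, possibly in different networks, are \emph{equivalent} if both have a realization or neither has one.

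Injectivity will be enforced by colour coding.

\begin{theorem}[Alon, Yuster and Zwick~\cite{AYZ}]\label{thm:cc}
Given a set $U$ and an integer $h\leq |U|$, one can compute in time $2^{\Oh(h)}\cdot|U|^{\Oh(1)}$ a family of functions $U\to[h]$ such that every $h$-element subset of $U$ is mapped bijectively by one of them.
\end{theorem}

\paragraph*{Layouts.}
A \emph{layout} of $N$ is a linear order of $V(N)$ that extends the order of every chain. The words \emph{above}, \emph{below} and \emph{interval} refer to this order. An arc is \emph{upward} if its head is above its tail, and \emph{downward} otherwise. Every upward arc is a unit arc. A \emph{cut} is a partition of $V(N)$ into an initial and a final interval. The \emph{width} of the layout is the largest number of upward arcs crossing a cut.

The upward and downward crossings of a cut alternate along a walk, which gives the following.

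\begin{observation}\label{obs:cross}
In a layout of width at most $w$, a $k$-linkage crosses every cut at most $w$ times upward and at most $w+k$ times downward.
\end{observation}

\paragraph*{Queues.}
The \emph{kind} of a unit arc records the chain of its tail, the chain of its head, and whether the arc is upward. An arc $e'$ is \emph{nested} in an arc $e$ if both ends of $e'$ lie strictly between the ends of $e$. A \emph{queue} is a non-empty set of unit arcs of the same kind, none of which is nested in another. The name comes from the queue layouts of Heath and Rosenberg~\cite{HR}.

A \emph{$(c,w,q)$-network} is a network with at most $c$ chains, given with a layout of width at most $w$ and a partition of the unit arcs into at most $q$ queues. If $X$ is an interval or a union of chains, then the induced network $N[X]$ is again a $(c,w,q)$-network.

\section{Layouts for digraphs of bounded independence number}\label{sec:layout}

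The goal of this section is to turn a pattern of size at most $k$ in a digraph $D$ into an equivalent pattern in a $(c,w,q)$-network, where $c,w,q$ depend only on $k$ and $\alpha(D)$. We obtain the chains, the layout and the queues in this order. Only the first step uses the independence number. Below, $R(\cdot,\cdot,\cdot)$ is the three-colour Ramsey number.

\begin{lemma}\label{lem:chains}
Given a digraph $D$ and an integer $k\geq1$, one can compute in polynomial time a network $N$ with vertex set $V(D)$, set of unit arcs $A(D)$, and at most $R(\alpha(D)+1,2k+2,2k+2)$ chains, such that every $k$-linkage in $N$ has the same ends as some $k$-linkage in $D$.
\end{lemma}

\begin{proof}
Add to $D$ an unlimited arc $(u,v)$ whenever $u\neq v$ and at least $2k$ vertices $x$ satisfy $(u,x),(x,v)\in A(D)$. Among the $k$-linkages with given ends, take one with the fewest traversals of the new arcs. We may assume that its walks are paths. Suppose that it traverses a new arc $(u,v)$. It uses fewer than $k$ unit arcs with tail $u$ and fewer than $k$ unit arcs with head $v$. Hence for some $x$ both $(u,x)$ and $(x,v)$ are unused, and they can replace one traversal of $(u,v)$. This is a contradiction, so the linkage lies in $D$.

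Consider the quasi-order of reachability by new arcs. Any $R(\alpha(D)+1,2k+2,2k+2)$ vertices include $2k+2$ vertices $x_1,\ldots,x_{2k+2}$ with $(x_i,x_j)\in A(D)$ for all $i<j$, and then $(x_1,x_{2k+2})$ is a new arc. So every antichain is smaller than this Ramsey number. By Dilworth's theorem~\cite{Dil}, the vertices can be partitioned into that many linearly ordered sets in which each vertex reaches all smaller ones by new arcs. A smallest such partition can be computed by bipartite matching. Take its parts as the chains. Every chain arc can be replaced by a walk of new arcs, so the first paragraph applies.
\end{proof}

To build the layout, we advance along the chains one vertex at a time. If no chain can advance, then the chains that block each other form a cycle. Chudnovsky, Scott and Seymour~\cite{CSS} use an argument of this form to order the vertices of a minimum linkage. In our setting the cycle allows us to identify two vertices.

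\begin{lemma}\label{lem:width}
Given a pattern $(H,\Lambda)$ of size at most $k$ in a network $N$ with at most $c$ chains, one can compute in polynomial time an equivalent pattern $(H,\Lambda')$ in a network with at most $c$ chains, together with a layout of that network of width at most $3kc^2$.
\end{lemma}

\begin{proof}
We build the layout from the bottom. Let $X$ be the set of vertices placed so far. We maintain that for every chain $C$, the set $X\cap C$ is an initial segment of $C$ and at most $3kc$ unit arcs lead from $X\cap C$ to $V(N)\setminus X$. For a chain $C\not\subseteq X$, let $y_C$ be its lowest vertex outside $X$. Whenever some $y_C$ can be added to $X$ without violating the invariant, we add it. If all vertices get placed, then the layout has width at most $3kc^2$.

Suppose that we get stuck. Then for every chain $C\not\subseteq X$, more than $3kc$ unit arcs lead from $(X\cap C)\cup\{y_C\}$ to vertices outside $X\cup\{y_C\}$. At least $3k$ of them have their heads in the same chain, and that chain is not contained in $X$ either. So we can find distinct chains $C_1,\ldots,C_\ell$ and sets $E_1,\ldots,E_\ell$ of $3k$ unit arcs each with the following property, where $y_i=y_{C_i}$ and indices are taken modulo $\ell$. Every arc of $E_i$ has its tail in $C_i$, at or below $y_i$, and its head in $C_{i+1}$, at or above $y_{i+1}$. If $\ell=1$, the heads are strictly above $y_1$.

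Let $u=y_1$. Let $v=y_2$ if $\ell\geq2$, and let $v$ be the next vertex above $u$ in $C_1$ if $\ell=1$. Put $W=\{y_1,\ldots,y_\ell,v\}$. If we prescribe one arc in each $E_i$, then every vertex of $W$ reaches every other by a walk that uses only chain arcs and prescribed arcs, the latter at most once each.

\begin{claim}\label{clm:safe}
Let $N^+$ be obtained from $N$ by adding unlimited arcs $(u,v)$ and $(v,u)$. Then every $k$-linkage in $N^+$ has the same ends as some $k$-linkage in $N$.
\end{claim}

\begin{clproof}
Call the two new arcs and the arcs of $E_1\cup\dots\cup E_\ell$ \emph{special}. Leave a walk unchanged if it has no new arc and at most one special arc. From any other walk keep only the prefix up to its first special arc and the suffix from its last special arc. These two special arcs are kept unless they are new.

From the end of the prefix one can slide to $W$, and from $W$ one can slide to the beginning of the suffix. At most $2k$ special arcs have been kept in total, so every $E_i$ has at least $k$ unused arcs. We can therefore give each walk its own unused arc of every $E_i$, and use these to join its prefix to its suffix through $W$.
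\end{clproof}

Now identify $u$ and $v$, both in the network and in the lists, and discard loops. The merged vertex takes the place of $u$ in $C_1$, and $v$ is removed from its chain. If $\ell\geq2$, we also replace each former chain arc at $v$ by $k$ parallel unit arcs.

A realization in $N$ whose walks are paths uses each chain arc at most $k$ times, so it gives a realization in the new network. Conversely, a realization in the new network lifts to $N^+$, and Claim~\ref{clm:safe} turns it into one in $N$. So the new pattern is equivalent, and we start again. Each restart removes a vertex and adds at most $2k$ unit arcs, so the procedure takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:queues}
Let a network $N$ with at most $c$ chains be given with a layout of width at most $w$. By deleting unit arcs, one can turn $N$ in polynomial time into a $(c,w,2c^2(w+k))$-network in which the same patterns of size at most $k$ have realizations.
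\end{lemma}

\begin{proof}
Suppose that $e_0,e_1,\ldots,e_{w+k}$ are unit arcs of the same kind, each nested in the previous one. They all cross a common cut, so they are downward. By Observation~\ref{obs:cross}, a $k$-linkage that uses $e_0$ avoids some other $e_i$. Instead of using $e_0$, it can slide to the tail of $e_i$, traverse $e_i$, and slide to the head of $e_0$. So $e_0$ may be deleted.

Repeat this for as long as possible. Then label each unit arc $e$ with the largest number of arcs in a nested sequence of its kind that starts with $e$. The labels are at most $w+k$, and arcs with the same kind and the same label form a queue. There are at most $2c^2$ kinds.
\end{proof}

\section{Maximal profiles}\label{sec:profiles}

This section contains the combinatorial part of the proof. A \emph{query} $Q=(H,\Lambda,F)$ is a pattern together with a set $F\subseteq V(H)$ of \emph{outputs}. A \emph{profile} of $Q$ is the restriction to $F$ of the map $\phi$ of some realization. For profiles $\pi,\pi'$ we write $\pi\preceq\pi'$ if for every $x\in F$, the vertices $\pi(x)$ and $\pi'(x)$ lie in the same chain and $\pi(x)\leq\pi'(x)$. Let $\Max(Q)$ be the set of maximal profiles. Our aim is the following statement.

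\begin{theorem}\label{thm:profiles}
There is a computable function $g$ such that every query $Q$ of size at most $k$ in a $(c,w,q)$-network satisfies $|\Max(Q)|\leq g(k,c,w,q)$.
\end{theorem}

Throughout the section, \emph{bounded} means bounded by a computable function of $k,c,w,q$. We first treat two simple cases: networks without unit arcs, and networks that split into two sides with few arcs in one direction.

\begin{observation}\label{obs:base}
In a network with at most $c$ chains and no unit arcs, a query of size at most $k$ has at most $c^k$ maximal profiles.
\end{observation}

\begin{proof}
Fix the chain containing $\phi(x)$ for every $x\in V(H)$. A map $\phi$ that respects the lists extends to a realization exactly when, for every arc $(x,y)$ of $H$, the vertices $\phi(x)$ and $\phi(y)$ share a chain and $\phi(x)\geq\phi(y)$. The pointwise maximum of two such maps is again such a map. So each choice of chains gives at most one maximal profile.
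\end{proof}

A \emph{split} of a $(c,w,q)$-network is a partition $(A,B)$ of its vertices such that either $A$ is a final interval, or $A$ is a union of chains and no arc leads from $B$ to $A$. In both cases at most $w$ arcs lead from $B$ to $A$, and they are unit arcs. There may be many arcs from $A$ to $B$.

Fix a split and a query $Q=(H,\Lambda,F)$ of size at most $k$. A \emph{scheme} specifies the following:
\begin{itemize}[nosep]
\item for every vertex $x$ of $H$, a side, $A$ or $B$, that meets $\Lambda(x)$;
\item for every arc of $H$, an alternating sequence of \emph{exits} (from $A$ to $B$) and \emph{entries} (from $B$ to $A$) that is consistent with the sides of its ends;
\item for every entry, an arc from $B$ to $A$, different entries getting different arcs;
\item for every exit, only the chain of its tail, the chain of its head, and whether it is a chain arc or a unit arc.
\end{itemize}
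A scheme has at most $w$ entries and at most $w+k$ exits. Hence the number of schemes is bounded. Every realization of $Q$ determines a scheme.

Given a scheme, cut every arc of $H$ at its exits and entries. Each exit or entry gives two new vertices of degree one, its \emph{tail} and its \emph{head}, on opposite sides. This divides $H$ into digraphs $H_A$ and $H_B$ of size at most $3k+4w$. The list of an old vertex is intersected with its side. The tail and the head of an entry get the corresponding end of its arc as a singleton list. The tail of an exit gets as its list the part of the specified chain that lies in $A$. Let $Q_A$ be the resulting query in $N[A]$, whose outputs are the vertices of $F$ on side $A$ and the tails of all exits.

A \emph{candidate} for $Q$ is obtained by the following choices.
\begin{enumerate}[nosep]
\item Choose a scheme and a profile $\pi_A\in\Max(Q_A)$.
\item Consider an exit with tail $z$. An arc from $A$ to $B$ is \emph{eligible} for it if the arc fits its specification and has its tail at or below $\pi_A(z)$. The $w+k$ eligible arcs with the highest heads are \emph{preferred}; ties are broken in a fixed way, and if there are fewer eligible arcs then all are preferred. Choose a preferred arc for every exit, so that no unit arc is chosen twice.
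\item Give the head of every exit the head of its chosen arc as a singleton list. This turns $H_B$ into a query $Q_B$ in $N[B]$, whose outputs are the vertices of $F$ on side $B$. Choose $\pi_B\in\Max(Q_B)$.
\end{enumerate}
The candidate is the restriction of $\pi_A\cup\pi_B$ to $F$.

\begin{lemma}\label{lem:split}
The set $\Max(Q)$ consists of the maximal candidates. In particular, suppose that all queries of size at most $3k+4w$ in $N[A]$ and in $N[B]$ have at most $m$ maximal profiles. Then $|\Max(Q)|$ is at most $m^2$ times a bounded number.
\end{lemma}

\begin{proof}
Every candidate is a profile of $Q$. To see this, join realizations of $Q_A$ and $Q_B$ by the arcs of the entries and the chosen arcs of the exits, sliding from $\pi_A(z)$ to the tail of the chosen arc at each exit.

Conversely, take a realization of $Q$ with profile $\pi$, and take its scheme. The parts of the realization inside $A$ realize $Q_A$. Choose $\pi_A\in\Max(Q_A)$ that is at least as large as their profile. The arc that the realization uses at an exit is then eligible for that exit.

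Go through the exits one at a time. If the current arc of an exit is not preferred, replace it by a preferred arc that is not assigned to another exit. This is possible because there are at most $w+k$ exits. The new head is in the same chain as the old one, and is at least as high. So the parts of the realization inside $B$, extended by slides from the new heads to the old ones, realize $Q_B$. Choose $\pi_B\in\Max(Q_B)$ that is at least as large as their profile. The resulting candidate $\pi'$ satisfies $\pi\preceq\pi'$.
\end{proof}

We now turn to the networks that these two cases do not cover. Form a digraph on the set of chains, with an arc from $C$ to $C'$ whenever some unit arc leads from $C$ to $C'\neq C$. We call the network \emph{coupled} if it has a unit arc and this digraph is strongly connected.

Following the greedy procedure of~\cite{BP}, we divide the layout of a coupled network into \emph{blocks}, starting from the bottom. Each block is the shortest interval that begins right after the previous block and contains both ends of some arc of every queue. Such a block is \emph{complete}. If no such interval exists, then the remaining vertices form one last block, which is \emph{incomplete}.

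\begin{observation}\label{obs:blocks}
In a coupled network, every complete block meets every chain. The ends of every arc lie in the same block or in consecutive blocks.
\end{observation}

\begin{proof}
Every chain contains the tails of the arcs of some queue, which gives the first statement. A block lying strictly between the ends of an arc $e$ is complete. If $e$ is a chain arc, this contradicts the first statement. If $e$ is a unit arc, then the block contains an arc that belongs to the same queue and is nested in $e$, which is impossible.
\end{proof}

The next lemma is the main step. It says that within a long run of blocks, any linkage can be rerouted so that it crosses some cut through a small set of arcs that is fixed in advance. Put
\[
\ell=2(c+w),\qquad K=3\bigl(w!+2c(k+w)\bigr),\qquad \Theta=\ell\cdot K^{w+1}.
\]

\begin{lemma}\label{lem:portal}
Let $S$ be the union of $\Theta$ consecutive complete blocks of a coupled $(c,w,q)$-network $N$. There is a set $Z$ of at most $2w\Theta^2$ unit arcs with the following property. For every $k$-linkage $L$ there are a $k$-linkage $L'$ with the same ends and a cut between two blocks of $S$ such that
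\begin{itemize}[nosep]
\item every unit arc of $L'$ that crosses this cut belongs to $Z$; and
\item every unit arc of $L'$ is used by $L$ or has both ends in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J\subseteq S$ be a union of a positive even number of consecutive blocks. Its \emph{middle cut} is the cut that has half of these blocks on each side. Fix a linkage $\Ff_J$ in $N[J]$ that consists of as many walks as possible from the lowest block of $J$ to its highest block. Let $Z_J$ consist of all upward arcs crossing the middle cut, and of all unit arcs of $\Ff_J$ crossing it. Each walk of $\Ff_J$ crosses this cut more often upward than downward, so $|Z_J|\leq2w$. Let $Z$ be the union of all the sets $Z_J$.

Consider a $k$-linkage $L$. Suppose that the head of a unit arc on one of its walks is at or below an earlier vertex of that walk in the same chain. Then we can replace the part between these two vertices by a slide, which only removes unit arcs. So we may assume that
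\begin{equation}\label{eq:mono}
\text{on each walk, the heads of unit arcs that lie in a given chain appear in increasing order.}
\end{equation}

Let $I\subseteq S$ be a union of consecutive blocks. An \emph{ascent through $I$} is a subwalk of a walk of $L$ that starts below $I$, ends above $I$, and has all its other vertices in $I$. Let $u(I)$ be the number of such ascents. Each of them begins with its own upward arc across the lower boundary of $I$, so $u(I)\leq w$. If $I'\subseteq I$, then every ascent through $I$ contains an ascent through $I'$, so $u(I')\geq u(I)$.

Start with $I=S$, and divide $I$ into $K$ \emph{parts} $I_1,\ldots,I_K$, listed from the bottom, with equally many blocks. If $u(I_t)>u(I)$ for some $t$, replace $I$ by $I_t$ and repeat. This happens at most $w$ times. We end with an interval $I$ such that each part has an even number of blocks, at least $\ell$, and
\[
u(I_1)=\dots=u(I_K)=u(I)=:r .
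\]

Call the $r$ ascents through $I$ the \emph{strands}, and number them $1,\ldots,r$. Removing the strands from $L$ leaves at most $k+w$ walks, which we call the \emph{leftovers}. For every $t$, each strand contains exactly one ascent through $I_t$, and no leftover contains any. This has two consequences:
\begin{enumerate}[nosep,label=(\alph*)]
\item\label{it:strand} no strand visits a vertex above a part and later a vertex below that part;
\item\label{it:left} no leftover visits a vertex below a part and later a vertex above that part.
\end{enumerate}

Call a part \emph{clean} if it contains no head of a unit arc of a leftover. By \eqref{eq:mono} and~\ref{it:left}, the heads of unit arcs that lie on a given leftover and in a given chain occur in at most two parts. Hence at most $2c(k+w)$ parts are not clean. By the choice of $K$, we can pick $w!$ clean parts among $I_2,I_5,I_8,\ldots,I_{K-1}$. Denote them by $J_1,\ldots,J_{w!}$, from the bottom.

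Let $J=I_t$ be one of these parts. By Observation~\ref{obs:blocks}, every strand visits $J$. Let $\sigma_i$ be the subwalk of the $i$th strand from its first vertex $a_i$ in $J$ to its last vertex $b_i$ in $J$. By~\ref{it:strand}, $\sigma_i$ stays in $I_{t-1}\cup I_t\cup I_{t+1}$. Since $J$ is clean, every unit arc of $L$ with both ends in $J$ lies on some $\sigma_i$.

Let $M$ be the network with the same vertices and chains as $N$ and with the following unit arcs. Take the unit arcs of $\sigma_1,\ldots,\sigma_r$ and all unit arcs with both ends in $J$. Then delete those that cross the middle cut of $J$ and do not belong to $Z_J$.

\begin{claim}\label{clm:reroute}
For some permutation $\rho$ of $[r]$, there is a linkage in $M$ whose $i$th walk leads from $a_i$ to $b_{\rho(i)}$.
\end{claim}

\begin{clproof}
Suppose not. By Theorem~\ref{thm:flow}, there is a set $Y$ that meets every chain in an initial segment and is left by fewer than
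\[
d=|\{i\colon a_i\in Y\}|-|\{i\colon b_i\in Y\}|
\]
unit arcs of $M$. Note that $d\leq r\leq w$.

Call a block of $J$ \emph{full} if it is contained in $Y$, \emph{empty} if it is disjoint from $Y$, and \emph{mixed} otherwise. Every block of $J$ meets every chain. So the blocks of $J$ below a full block are full, and those above an empty block are empty.

We claim that fewer than $c+w$ blocks of $J$ are mixed. For each chain, at most one block contains vertices of that chain both inside and outside $Y$. This accounts for at most $c$ mixed blocks. In any other mixed block, each chain lies entirely inside $Y$ or entirely outside $Y$, and both cases occur. Since $N$ is coupled, some queue leads from a chain of the first sort to a chain of the second sort. The block contains an arc of this queue. That arc belongs to $M$ and leaves $Y$. So there are fewer than $w$ such blocks, as required.

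Consider the two blocks next to the middle cut. Every deleted arc has one end in each of them. If both are full or both are empty, then no deleted arc leaves $Y$. The walks $\sigma_1,\ldots,\sigma_r$ leave $Y$ at least $d$ times, and they then do so by distinct unit arcs of $M$. This is a contradiction.

Otherwise, the lower of the two blocks is not empty and the upper one is not full. There are at least $c+w$ blocks of $J$ on each side of the middle cut. Hence the lowest block of $J$ is full and the highest is empty. Each strand contains a walk inside $J$ from the lowest block to the highest, so $\Ff_J$ has at least $r$ walks. They lie in $M$, and each of them leaves $Y$ by its own unit arc. This is again a contradiction.
\end{clproof}

Apply Claim~\ref{clm:reroute} to each $J_s$, and let $\rho_s$ be the resulting permutation. The networks $M$ for different $s$ have no unit arc in common, because the triples of parts around the $J_s$ are disjoint. Each of them shares unit arcs with $L$ only on its own subwalks $\sigma_i$. By~\ref{it:strand}, the subwalks for $J_1,J_2,\ldots$ occur in this order on every strand. So the reroutings can be performed independently of each other.

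Two of the $w!+1$ permutations $\mathrm{id},\ \rho_1,\ \rho_2\rho_1,\ \ldots,\ \rho_{w!}\cdots\rho_1$ are equal. Therefore $\rho_{s'}\cdots\rho_{s+1}=\mathrm{id}$ for some $0\leq s<s'\leq w!$. Perform the reroutings in $J_{s+1},\ldots,J_{s'}$. This replaces every strand by a walk with the same ends, so we obtain a $k$-linkage $L'$ with the same ends as $L$. All new unit arcs have both ends in $S$. A unit arc of $L'$ that crosses the middle cut of $J_{s'}$ has both ends in $J_{s'}$. It thus comes from the rerouting in $J_{s'}$, and belongs to $Z_{J_{s'}}\subseteq Z$.
\end{proof}

We can now combine the three cases.

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Fix $w$. We use induction on $c+q$ and, subject to this, on the number of outputs. Each step is proved for all $k$ at once. A query without outputs has at most one profile, and networks without unit arcs are handled by Observation~\ref{obs:base}. So let $Q=(H,\Lambda,F)$ be a query with $F\neq\varnothing$ in a network $N$ that has a unit arc.

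If $N$ is not coupled, then some non-empty proper subset of the chains is entered by no arc. Its union $A$ gives a split in which both sides have fewer chains than $N$. We conclude by induction and Lemma~\ref{lem:split}.

Assume from now on that $N$ is coupled.

\begin{claim}\label{clm:short}
Let $X$ be a union of a bounded number of consecutive blocks. Then every query of bounded size in $N[X]$ has a bounded number of maximal profiles.
\end{claim}

\begin{clproof}
By the greedy choice, a block without its highest vertex contains no arc of at least one queue. A single vertex contains no arc at all. So $X$ is a union of a bounded number of intervals, each of which induces a $(c,w,q-1)$-network. Apply the induction hypothesis to these intervals, and join them one at a time using Lemma~\ref{lem:split}.
\end{clproof}

There are at most $c^k$ ways to assign chains to the outputs. Fix one assignment, and consider only the maximal profiles that follow it. The \emph{span} of a profile is the smallest interval containing its values. If two profiles had disjoint spans, then the lower one would not be maximal. So the spans are pairwise intersecting intervals, and some vertex $p$ lies in all of them.

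Let $S^-$ be the union of the $\Theta$ blocks directly below the block of $p$. Let $S^+$ be the union of the $\Theta$ complete blocks directly above it. Let $Z^-$ and $Z^+$ be the sets given for them by Lemma~\ref{lem:portal}.

Take a maximal profile $\pi$ and a realization with this profile. Apply Lemma~\ref{lem:portal} to its linkage, first in $S^-$ and then in $S^+$. The second application adds no unit arc across the cut found in the first. If there are too few blocks to form $S^-$ or $S^+$, skip that application and use the trivial cut at the corresponding end of the layout. We obtain a realization with profile $\pi$, and two cuts that divide the layout into intervals $X^-$, $X$, $X^+$, listed from the bottom. Here $p\in X$, and $X$ consists of at most $2\Theta+1$ blocks. The realization crosses the two cuts only by chain arcs and by arcs of $Z^-\cup Z^+$.

The \emph{type} of this realization records:
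\begin{itemize}[nosep]
\item the two cuts;
\item for every vertex of $H$, which of the three intervals contains its image;
\item for every arc of $H$, the sequence of arcs by which its walk crosses the cuts.
\end{itemize}
Each cut has at most $\Theta$ possible positions and is crossed by at most $c$ chain arcs. The sequences have bounded length by Observation~\ref{obs:cross}. Hence the number of types is bounded.

Fix a type, and cut the arcs of $H$ at the recorded crossings. Give each new vertex the corresponding end of the crossing arc as a singleton list. This yields three queries of bounded size, in $N[X^-]$, $N[X]$ and $N[X^+]$, and the outputs of $Q$ are distributed among them. Any three realizations of these queries combine into a realization of $Q$. Since $\pi$ is maximal, it is a union of three maximal profiles, one for each query.

The query in $N[X]$ has a bounded number of maximal profiles by Claim~\ref{clm:short}. As $p$ lies in the span of $\pi$, some output is mapped outside $X^-$, and some output is mapped outside $X^+$. So each of the other two queries has fewer outputs than $Q$, and the induction hypothesis applies to it. Thus every type accounts for a bounded number of maximal profiles $\pi$. All the bounds used are computable, which completes the proof.
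\end{proof}

\section{Fixed-parameter tractability of arc-disjoint paths and immersions}\label{sec:algo}

It remains to compute the maximal profiles. We do this for the final intervals of the layout, adding one vertex at a time.

\begin{lemma}\label{lem:dp}
Given a pattern $(H,\Lambda)$ of size at most $k$ in a $(c,w,q)$-network $N$, one can decide in time $f(k,c,w,q)\cdot\|N\|^{\Oh(1)}$ whether it has a realization, where $f$ is computable.
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_n$ be the layout, and let $A_p=\{v_p,\ldots,v_n\}$. A query in $N[A_p]$ is a \emph{boundary query} if its vertices are as follows:
\begin{enumerate}[nosep,label=(\roman*)]
\item some vertices $x$ of $H$, each with list $\Lambda(x)\cap A_p$ and with the same indegree and outdegree as in $H$;
\item for each arc in some set of upward arcs entering $A_p$, one vertex of indegree $0$ and outdegree $1$, whose list consists of the head of that arc;
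\item some vertices of indegree $1$ and outdegree $0$, each having as its list the intersection of a chain with $A_p$.
\end{enumerate}
The outputs are exactly the vertices of the third sort.

The outdegrees in a boundary query sum to at most $k+w$. Hence boundary queries have bounded size, and for each $p$ their number is bounded, up to renaming the outputs. By Theorem~\ref{thm:profiles}, each of them has a bounded number of maximal profiles.

For $p=n,n-1,\ldots,1$, we compute $\Max(Q)$ for all boundary queries $Q$ in $N[A_p]$. In a network with one vertex, a query has a realization exactly when no list is empty. This settles the case $p=n$.

For $p<n$, apply Lemma~\ref{lem:split} to the split $(A_{p+1},\{v_p\})$ of $N[A_p]$. For every scheme, the query $Q_A$ is a boundary query in $N[A_{p+1}]$. Indeed, the old vertices on side $A$ keep their sort and their degrees, and the tails of exits are of the third sort. The heads of entries are of the second sort, because they correspond to distinct upward arcs with tail $v_p$, none of which enters $A_p$. So $\Max(Q_A)$ has already been computed. The query $Q_B$ lies in a network with one vertex. We can therefore list the boundedly many candidates for $Q$, in polynomial time each, and keep the maximal ones.

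Finally, $(H,\Lambda,\varnothing)$ is a boundary query in $N[A_1]=N$. The pattern has a realization if and only if this query has a maximal profile.
\end{proof}

Both main results now follow.

\begin{proof}[Proof of Theorems~\ref{thm:paths} and~\ref{thm:imm}]
Consider a pattern of size at most $k$ in a digraph $D$. Lemmas~\ref{lem:chains}, \ref{lem:width} and~\ref{lem:queues} turn it in polynomial time into an equivalent pattern in a $(c,w,q)$-network, where
\[
c=R(\alpha(D)+1,2k+2,2k+2),\qquad w=3kc^2,\qquad q=2c^2(w+k).
\]
The algorithm need not know $\alpha(D)$, as it can use the actual number of chains in place of $c$. By Lemma~\ref{lem:dp}, we can thus decide in time $f(k,\alpha(D))\cdot\|D\|^{\Oh(1)}$ whether the pattern has a realization in $D$. The walks of a realization in $D$ can be shortened to arc-disjoint paths.

For Theorem~\ref{thm:paths}, let $H$ consist of $k$ vertex-disjoint arcs, and give the ends of the $i$th arc the lists $\{s_i\}$ and $\{t_i\}$. This pattern has size $3k$, and it has a realization if and only if the required paths exist.

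For Theorem~\ref{thm:imm}, let $h=|V(H)|$. If $h>|V(D)|$, the answer is negative. Otherwise, give each vertex of $H$ with a prescribed image the corresponding singleton list, and give every other vertex the list $V(D)$. Go through all colourings $\chi\colon V(D)\to[h]$ provided by Theorem~\ref{thm:cc} and all bijections $\beta\colon V(H)\to[h]$. For each pair, intersect the list of every $x\in V(H)$ with $\chi^{-1}(\beta(x))$, and test the resulting pattern. Its lists are pairwise disjoint, so any realization in $D$ is injective and gives an immersion with the prescribed images. Conversely, every such immersion is a realization for some choice of $\chi$ and $\beta$.
\end{proof}

\end{document}
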